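\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\bU}{\mathbf U}
\newcommand{\bd}{\mathbf d}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\udim}{\operatorname{\mathbf{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}
\title{Monomial bases and the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng and Du on monomial bases and
integral monomial bases for quantized enveloping algebras of simply-laced
finite type. One inequality for the Euler form, together with its case of
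equality, replaces the degeneration theory of quiver representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a simply-laced complex semisimple Lie algebra, with
simple roots $\alpha_i$ $(i\in I=\{1,\dots,n\})$ and positive roots $\Phi^+$.
The positive part $\bU^+$ of its quantized enveloping algebra is the
$\mathbb Q(v)$-algebra with generators $E_i$ and the quantum Serre relations
\[
E_i^2E_j-(v+v^{-1})E_iE_jE_i+E_jE_i^2=0
\]
for $i,j$ adjacent in the Dynkin graph, and $E_iE_j=E_jE_i$ otherwise. Put
$\cZ=\mathbb Z[v,v^{-1}]$ and $E_i^{(e)}=E_i^e/[e]^!$, where
$[e]^!=\prod_{a=1}^e(v^a-v^{-a})/(v-v^{-1})$. The $E_i^{(e)}$ generate a
$\cZ$-subalgebra $U^+$, the Lusztig form. Each word in the free monoid $\Omega$
on $I$ has a unique \emph{tight form} $w=j_1^{e_1}\cdots j_t^{e_t}$, with
$e_a\geq1$ and $j_a\neq j_{a+1}$, and so defines a monomial
$\fm^{(w)}=E_{j_1}^{(e_1)}\cdots E_{j_t}^{(e_t)}$.

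Fix any orientation $Q$ of the Dynkin graph. The representations of $Q$ are
classified by $\Lambda=\mathbb N^{\Phi^+}$. Deng and Du \cite{DD} define
$\wp:\Omega\to\Lambda$ by sending $i_1\cdots i_m$ to the class of the iterated
generic extension $S_{i_1}*\cdots*S_{i_m}$ of simple modules. They call $w$
\emph{distinguished} if, over every finite field, the module of class $\wp(w)$
has exactly one reduced filtration of type $w$. (These terms are explained in
\S\S2--3.) We prove their main theorem, for the same partition and the same
distinguished words.

\begin{thm}[Deng--Du]\label{main}
Put $\Omega_\lambda=\wp^{-1}(\lambda)$ for $\lambda\in\Lambda$.
\begin{enumerate}
\item Every $\Omega_\lambda$ contains a distinguished word. In particular, the
sets $\Omega_\lambda$ form a partition of $\Omega$.
\item For every choice of words $w_\lambda\in\Omega_\lambda$, the monomials
$\fm^{(w_\lambda)}$ $(\lambda\in\Lambda)$ form a $\mathbb Q(v)$-basis of
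$\bU^+$.
\item If the $w_\lambda$ are distinguished, these monomials form a $\cZ$-basis
of $U^+$.
\end{enumerate}
\end{thm}

Particular bases of this kind are due to Lusztig \cite[7.8]{L}, Ringel
\cite{R95} and Reineke \cite{Re2}; for a textbook account see
\cite[Ch.~11]{DDPW}. The proof in \cite{DD} rests on four substantial results:
Reineke's theorems on the monoid of generic extensions and its compatibility
with degenerations \cite{Re1}, Bongartz's description of the degeneration order
\cite{Bo}, Reineke's lemma on words attached to directed partitions
\cite[4.5]{Re2}, and Ringel's isomorphism between $U^+$ and the Hall algebra
\cite{R95}. The geometric proof of the third result in \cite[\S2]{Re3} also
relies on a lemma about extensions of degenerations.

We use none of these four results. From the theory of quivers we take only
Gabriel's theorem, with the usual ordering of the indecomposables, and the
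existence of Hall polynomials. As in the works above, the monomials are shown to
be triangular in the Hall algebra. The simplification lies in the proof of
triangularity, which uses only the numbers $\dim\Hom(X,M)$ for $X$
indecomposable. For a submodule $L$ of $M$ one has
\[
\dim\Hom(X,M)\geq\dim\Hom(X,L)\geq\lr{\udim X,\udim L}.
\]
Applied to the words of Lusztig and Ringel, this inequality gives the leading
term, and its case of equality gives the leading coefficient. Estimates of this
kind are familiar from the work of Schofield \cite{S} and Crawley-Boevey
\cite{CB} on general representations. Dimensions of $\Hom$ spaces are also
compared in \cite{LW}, in a study of one-step desingularizations.

The standard background is recalled in \S2. We describe $\wp(w)$ as a leading
term in \S3, construct distinguished words in \S4, and prove the theorem in
\S5. The last section illustrates the argument in type $A_2$.

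All modules are finite dimensional representations of $Q$ over a field $k$. We
write $M_i$ for the space of $M$ at the vertex $i$, $\udim M$ for the dimension
vector $\sum_i(\dim M_i)\alpha_i$, and $eM$ for $M^{\oplus e}$. The vertices are
numbered so that $i<j$ for every arrow $i\to j$.

\section{Dynkin quivers and Hall algebras}

The Euler form $\lr{\mathbf a,\mathbf b}=\sum_ia_ib_i-\sum_{i\to j}a_ib_j$
satisfies
\begin{equation}\label{euler}
\lr{\udim M,\udim N}=\dim\Hom(M,N)-\dim\Ext^1(M,N),
\end{equation}
and $\lr{\beta,\beta}=1$ for $\beta\in\Phi^+$. The two results that we quote
are the following.

\smallskip
\noindent\textbf{Gabriel's theorem} (\cite{Ga}, \cite{R84}; for the ordering
see also \cite[\S2]{Re3}). \emph{The positive roots can be listed as
$\beta_1,\dots,\beta_\nu$ so that, over any field $k$, the indecomposable
modules are, up to isomorphism, $X_1,\dots,X_\nu$ with $\udim X_r=\beta_r$ and}
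\begin{equation}\label{directed}
\Hom(X_r,X_s)=0\quad(r>s),\qquad \Ext^1(X_r,X_s)=0\quad(r\leq s).
\end{equation}

For $\lambda\in\Lambda$ put $\lambda_r=\lambda(\beta_r)$ and
$M_k(\lambda)=\bigoplus_r\lambda_rX_r$. Every module is isomorphic to exactly
one $M_k(\lambda)$. By \eqref{euler} and \eqref{directed} we have
$\End X_r=k$, so $X_r$ stays indecomposable over any extension field $k'$, and
$M_k(\lambda)\otimes_kk'\cong M_{k'}(\lambda)$. Put
$|\lambda|=\sum_r\lambda_r\beta_r$, and let $\Lambda_\bd$ be the finite set of
$\lambda$ with $|\lambda|=\bd$.

\smallskip
\noindent\textbf{Hall polynomials} (\cite{R90}). \emph{For
$\lambda,\mu^1,\dots,\mu^t\in\Lambda$ there is a polynomial
$\varphi^\lambda_{\mu^1\cdots\mu^t}\in\mathbb Z[q]$ whose value at $|k|$, for
every finite field $k$, is the number of chains of submodules
$M_k(\lambda)=F_0\supseteq\dots\supseteq F_t=0$ with
$F_{a-1}/F_a\cong M_k(\mu^a)$ for all $a$.}
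\smallskip

Let $w=i_1\cdots i_m$ have tight form $j_1^{e_1}\cdots j_t^{e_t}$. A
composition series has \emph{type} $w$ if its factors, from the top down, are
$S_{i_1},\dots,S_{i_m}$. A \emph{reduced filtration of type} $w$ is one with
factors $e_1S_{j_1},\dots,e_tS_{j_t}$. A module supported at one vertex is
semisimple, so the composition series of type $w$ are exactly the refinements
of the reduced filtrations of type $w$. Let $\gamma_w^\lambda$ be the Hall
polynomial that counts the reduced filtrations of $M_k(\lambda)$ of type $w$.

The twisted Hall algebra $\cH$ is the associative $\cZ$-algebra with basis
$u_\lambda=u_{[M_k(\lambda)]}$ $(\lambda\in\Lambda)$ and product
$u_\mu u_{\mu'}=v^{\lr{|\mu|,|\mu'|}}\sum_\lambda
\varphi^\lambda_{\mu\mu'}(v^2)u_\lambda$. Put $u_i=u_{[S_i]}$. The number of
complete flags in $k^e$ is $v^{e(e-1)/2}[e]^!$ evaluated at $v^2=|k|$. Hence
$u_i^{(e)}:=u_i^e/[e]^!$ equals $v^{e(e-1)}u_{[eS_i]}\in\cH$, and
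\begin{equation}\label{expand}
u_{j_1}^{(e_1)}\cdots u_{j_t}^{(e_t)}
=v^{c(w)}\sum_\mu\gamma_w^\mu(v^2)\,u_\mu,
\end{equation}
where $c(w)=\sum_ae_a(e_a-1)+\sum_{a<b}e_ae_b\lr{\alpha_{j_a},\alpha_{j_b}}$.

The next lemma is the easy part of Ringel's theorem \cite{R95}. We include the
usual verification.

\begin{lem}\label{easy}
There is an algebra homomorphism $\Psi:\bU^+\to\mathbb Q(v)\otimes_\cZ\cH$ with
$\Psi(E_i)=u_i$. Moreover, if $E_i$ is given degree $\alpha_i$, then
$\dim\bU^+_\bd\leq|\Lambda_\bd|$ for all $\bd$.
\end{lem}

\begin{proof}
If $i\neq j$ are not adjacent, then $u_iu_j=u_{[S_i\oplus S_j]}=u_ju_i$. If
$i\to j$, there are two modules of dimension vector $2\alpha_i+\alpha_j$. Let
$x$ be the basis element of the semisimple one and $y$ that of the other. For
the words $iij$, $iji$, $jii$, formula \eqref{expand} gives
\begin{equation}\label{serre}
x+y,\qquad (v^2+1)x+y,\qquad v^2x.
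\end{equation}
The same expressions arise in dimension vector $\alpha_i+2\alpha_j$ from $ijj$,
$jij$, $jji$. Their alternating sum is zero, so the $u_i$ satisfy the quantum
Serre relations.

The space $\bU^+_\bd$ is presented by the finitely many monomials of degree
$\bd$ and a matrix of relations with entries in $\cZ$. Setting $v=1$ cannot
raise the rank of this matrix. It yields Serre's presentation of the degree
$\bd$ part of the enveloping algebra of $\mathfrak n_+\subset\mathfrak g$, which
has dimension $|\Lambda_\bd|$ by the classical PBW theorem.
\end{proof}

\section{The order on $\Lambda$ and the map $\wp$}

For a module $M$ and $1\leq r\leq\nu$, put $h_r(M)=\dim\Hom(X_r,M)$. By
\eqref{euler} and \eqref{directed},
\begin{equation}\label{h}
h_r(\lambda):=h_r(M_k(\lambda))
=\Bigl\langle\beta_r,\sum_{s\geq r}\lambda_s\beta_s\Bigr\rangle
=\lambda_r+\sum_{s>r}\lambda_s\lr{\beta_r,\beta_s}.
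\end{equation}
These numbers do not depend on $k$, and they determine
$\lambda_\nu,\dots,\lambda_1$ in turn. We therefore obtain a partial order on
$\Lambda$ by setting
\[
\mu\leq\lambda\iff|\mu|=|\lambda|\ \text{ and }\
h_r(\mu)\geq h_r(\lambda)\text{ for all }r.
\]

Let $K$ be an algebraic closure of a finite field. The space $Y_w$ in the next
proof is standard; see \cite[\S2]{Re3}. For part (2), compare \cite[\S3]{DD2}.

\begin{lem}\label{lead}
\textup{(1)} For every word $w$, the set
$\Lambda(w)=\{\mu:\gamma_w^\mu\neq0\}$ has a greatest element, which we denote
by $\wp(w)$.

\textup{(2)} If $w=iw'$, then $M_K(\wp(w))$ is the middle term $G$ of an exact
sequence
\[
0\to M_K(\wp(w'))\to G\to S_i\to0,
\]
and it minimizes $\dim\End G$ among all such middle terms.
\end{lem}

\begin{proof}
A nonzero polynomial cannot vanish at the orders of all finite subfields of
$K$, and any filtration of $M_K(\mu)$ is defined over one of these subfields.
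So $\mu\in\Lambda(w)$ if and only if $M_K(\mu)$ has a composition series of
type $w$.

Write $w=i_1\cdots i_m$, and take an $I$-graded $K$-space with basis
$b_1,\dots,b_m$, where $b_a$ lies at the vertex $i_a$. Let $Y_w$ be the vector
space of those representations of $Q$ on it which preserve every subspace
$Kb_a+\dots+Kb_m$. Up to isomorphism, the points of $Y_w$ are exactly the
modules $M_K(\mu)$ with $\mu\in\Lambda(w)$.

Each of $h_1(x),\dots,h_\nu(x)$ and $\dim\End x$ is the nullity of a matrix
whose entries are polynomial in $x\in Y_w$, and so takes its minimum on a
nonempty Zariski open set. Finitely many nonempty open subsets of a $K$-vector
space always meet. Hence all these functions are minimal together on a nonempty
open set $Y_w^\circ$. The class of any point of $Y_w^\circ$ is the greatest
element of $\Lambda(w)$. This proves (1).

Restriction to $Kb_2+\dots+Kb_m$ is a linear surjection $Y_w\to Y_{w'}$, so
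some point of $Y_w^\circ$ restricts to a point of $Y_{w'}^\circ$. This gives
the exact sequence in (2). Every other middle term also has a composition
series of type $w$ and so occurs in $Y_w$, which gives the minimality.
\end{proof}

The property in (2) is the definition of the \emph{generic extension}
$S_i*M_K(\wp(w'))$ in \cite{Re1,DD}. By induction on the length of $w$, the map
$\wp$ of Lemma \ref{lead} is thus the map of Deng and Du. A word $w$ is
distinguished precisely when $\gamma_w^{\wp(w)}=1$.

\section{Distinguished words}

For $\bd=\sum_id_i\alpha_i$ put $z(\bd)=1^{d_1}2^{d_2}\cdots n^{d_n}$.
Following \cite[7.8]{L} and \cite{R95}, we attach to $\lambda\in\Lambda$ the
word
\[
z_\lambda=z(\lambda_1\beta_1)\,z(\lambda_2\beta_2)\cdots
z(\lambda_\nu\beta_\nu).
\]

\begin{lem}\label{key}
The word $z_\lambda$ is distinguished, and $\wp(z_\lambda)=\lambda$.
\end{lem}

\begin{proof}
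Let $M$ be a module over a finite field $k$. By a \emph{$\lambda$-chain} in $M$
we mean a chain of submodules
\[
M=L^1\supseteq\dots\supseteq L^{\nu+1}=0\qquad\text{with}\qquad
\udim L^r=\sum_{s\geq r}\lambda_s\beta_s.
\]
Since arrows increase the vertex, such a chain is refined by the submodules
$L^{r,i}=L^{r+1}+\bigoplus_{j\geq i}L^r_j$. Dropping zero factors and merging
neighbouring factors at the same vertex, we get a reduced filtration of type
$z_\lambda$. Every reduced filtration of this type arises so. Indeed, refine it
to a composition series, and let the $L^r$ be the terms at the boundaries of
the blocks $z(\lambda_r\beta_r)$. Within the $r$th block, the terms at which
the letter changes are forced by their dimension vectors to be among the
$L^{r,i}$. Thus the $\lambda$-chains in $M$ map onto its reduced filtrations of
type $z_\lambda$.

For any $\lambda$-chain in $M$, formulas \eqref{euler} and \eqref{h} give
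\begin{equation}\label{ineq}
h_r(M)\ \geq\ h_r(L^r)\ \geq\ \lr{\beta_r,\udim L^r}\ =\ h_r(\lambda)
\qquad(1\leq r\leq\nu).
\end{equation}
Hence $\gamma_{z_\lambda}^\mu\neq0$ implies $\mu\leq\lambda$.

Now take $M=M_k(\lambda)=\bigoplus_s\lambda_sX_s$. Then equality holds
throughout \eqref{ineq}, so every homomorphism $X_r\to M$ has its image in
$L^r$. Thus $L^r\supseteq L^s\supseteq\lambda_sX_s$ for all $s\geq r$, and
comparing dimensions gives $L^r=\bigoplus_{s\geq r}\lambda_sX_s$. These
submodules do form a $\lambda$-chain. So $M$ has exactly one $\lambda$-chain,
and hence exactly one reduced filtration of type $z_\lambda$. As $k$ is
arbitrary, $\gamma_{z_\lambda}^\lambda=1$. In particular $\lambda$ belongs to
$\Lambda(z_\lambda)$, and it is the greatest element.
\end{proof}

\section{Monomial bases of $\bU^+$ and $U^+$}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{key}. Choose words $w_\lambda\in\Omega_\lambda$. Both
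$\bU^+$ and $U^+$ are graded, so we may work in one degree $\bd$. For
$\lambda\in\Lambda_\bd$ the monomial $\fm^{(w_\lambda)}$ has degree $\bd$, and
\eqref{expand} and Lemma \ref{lead}(1) give
\begin{equation}\label{tri}
\Psi(\fm^{(w_\lambda)})
=v^{c(w_\lambda)}\sum_{\mu\leq\lambda}\gamma_{w_\lambda}^\mu(v^2)\,u_\mu,
\qquad\gamma_{w_\lambda}^\lambda\neq0.
\end{equation}
The coefficients form a triangular $\Lambda_\bd\times\Lambda_\bd$ matrix over
$\cZ$ with nonzero diagonal entries. So these $|\Lambda_\bd|$ monomials have
linearly independent images under $\Psi$. By the dimension bound in Lemma
\ref{easy} they form a basis of $\bU^+_\bd$, and $\Psi$ is injective on
$\bU^+_\bd$. This proves (2).

If the $w_\lambda$ are distinguished, the diagonal entries are powers of $v$,
and the matrix is invertible over $\cZ$. The elements \eqref{tri} then span
$\cH_\bd=\bigoplus_{\mu\in\Lambda_\bd}\cZ u_\mu$ over $\cZ$. Let
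$x\in U^+\cap\bU^+_\bd$. Since $\Psi(E_i^{(e)})=u_i^{(e)}\in\cH$, we have
$\Psi(x)\in\cH_\bd$, and so
$\Psi(x)=\sum_\lambda a_\lambda\Psi(\fm^{(w_\lambda)})$ with $a_\lambda\in\cZ$.
Injectivity gives $x=\sum_\lambda a_\lambda\fm^{(w_\lambda)}$. This proves (3).
\end{proof}

\begin{rems}
(a) With $w_\lambda=z_\lambda$, the proof shows that $\Psi$ maps $U^+$
isomorphically onto $\cH$. Ringel's isomorphism, which is assumed in \cite{DD},
is therefore obtained along the way.

(b) Lemma \ref{lead} is needed only to recover the particular partition of
\cite{DD}. To obtain some partition, it is enough to refine $\leq$ to a total
order and let $\wp(w)$ be the largest element of the finite nonempty set
$\Lambda(w)$. Sections 4 and 5 then apply unchanged.

(c) By \cite[Prop.~3.2]{Bo}, our order is the degeneration order, so
\eqref{tri} is triangular for the same order as in \cite{DD}. Deng and Du also
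show that $\gamma_w^\mu\neq0$ for every $\mu\leq\wp(w)$. Neither fact is needed
for Theorem \ref{main}.
\end{rems}

\section{Example: type $A_2$}

Let $Q$ be $1\to2$. Then $\beta_1=\alpha_2$, $\beta_2=\alpha_1+\alpha_2$,
$\beta_3=\alpha_1$, and for $\lambda=(a,b,c)$ we have
$z_\lambda=2^a1^b2^b1^c$. A module of dimension vector $|\lambda|$ is a linear
map $f:k^{b+c}\to k^{a+b}$. A $\lambda$-chain in it amounts to a
$c$-dimensional subspace of $\ker f$ and a $b$-dimensional subspace containing
$\operatorname{im}f$. For $r=3$, inequality \eqref{ineq} says that
$\dim\ker f\geq c$. When equality holds, the two subspaces must be $\ker f$ and
$\operatorname{im}f$. The resulting $\cZ$-basis of $U^+$ consists of the
monomials $E_2^{(a)}E_1^{(b)}E_2^{(b)}E_1^{(c)}$ with $a,b,c\geq0$.

In degree $2\alpha_1+\alpha_2$, formula \eqref{serre} shows that the fibres of
$\wp$ are $\{112,121\}$ and $\{211\}$, and that all three words are
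distinguished. So $E_1E_2E_1$ may be replaced in this basis by $E_1^{(2)}E_2$.

\end{document}
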